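\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\spinc}{\operatorname{Spin}^c}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Filt}{\mathsf{Filt}}
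\newcommand{\Khr}{\widetilde{Kh}_{\mathrm{odd}}}
\newcommand{\HMt}{\widetilde{HM}_\bullet}

\title{Naturality of the monopole triangle over integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We twist the cobordism maps in monopole Floer homology by signs coming from the second Stiefel--Whitney class. This gives a single functor over $\Z$ for which every surgery triangle is exact, with coefficients in any local system pulled back from the knot exterior, and so strengthens the triangle of Qiu--Ye. Its iteration for a framed link is natural and converges to untwisted Floer homology. As the main application, we prove Qiu--Ye's conjecture that the integral spectral sequence $\Khr(K)\Rightarrow\HMt(-\Sigma_2(K))$ is independent of the diagram and invariant under mutation. We also prove that it is functorial under all link cobordisms. The maps converge to the monopole maps of the branched double covers, and on the second page they recover the maps of Migdail--Wehrli.
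\end{abstract}
\maketitle

\section{Introduction}

The surgery exact triangle in monopole Floer homology was proved over $\Z/2$ by Kronheimer--Mrowka--Ozsv\'ath--Szab\'o \cite{KMOS}. In other characteristics the cobordism maps have to be corrected by signs. Lin--Ruberman--Saveliev \cite{LRS} did this over $\Q$, Freeman \cite{Fre} over $\Z[\sqrt{-1}]$, and Qiu--Ye \cite{QY} over $\Z$. See Abouzaid--Manolescu \cite{AM} for Heegaard Floer theory. By iterating their triangle in the manner of Ozsv\'ath--Szab\'o \cite{OS}, Bloom \cite{Blo} and Scaduto \cite{Sca}, Qiu--Ye obtained a spectral sequence from the reduced odd Khovanov homology \cite{ORS} of a link to the monopole Floer homology of its branched double cover.

Three issues remain after \cite{QY}. First, the signs in the triangle are chosen separately for each triad, and the triangle over Kronheimer--Mrowka's local system still requires characteristic two \cite[\S6]{QY}. Second, the spectral sequence of a general framed link converges to a twisted group \cite[Theorem 1.5 and Remark 5.2]{QY}. Third, the spectral sequence from odd Khovanov homology depends a priori on a diagram. Qiu--Ye conjectured that it does not, and asked whether it is functorial \cite[Remark 1.8]{QY}.

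Over $\Z/2$, diagram independence is due to Baldwin \cite{Bal} and Bloom \cite{Blo}, and general functoriality theorems are due to Baldwin--Hedden--Lobb \cite{BHL} and Saltz \cite{Sal}. In characteristic zero, the closest results concern other Floer theories. These are the work of Kronheimer--Mrowka \cite{KM14} and Imori--Sano--Sato--Taniguchi \cite{ISST} on singular instanton homology, and the work of Daemi \cite{Dae} and Spyropoulos--Vidyarthi--Zhang \cite{SVZ} on plane Floer homology.

In this paper we settle all three issues. Let $HM$ be one of the four completed versions of monopole Floer homology: to, from, bar \cite{KM07}, or tilde \cite{Blo}. Closed $3$-manifolds are connected, oriented, and equipped with a spin structure. Cobordisms are connected and oriented, but \emph{need not be spin}. In the tilde version, $3$-manifolds also carry a base ball, and cobordisms a tube joining the base balls.

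\begin{definition}\label{defn: sign}
For a cobordism $W$, let $w_2(W)\in H^2(W,\partial W;\Z/2)$ be the obstruction to extending the spin structure of $\partial W$. A \emph{sign function} is a map $\epsilon:\spinc(W)\to\{\pm1\}$ such that
\[
\epsilon(\fs+h)=(-1)^{\langle w_2(W)\cup h,[W]\rangle}\epsilon(\fs)\quad\text{for all }h\in H^2(W;\Z).
\]
A \emph{marking} of $W$ is a pair $(\mu,\epsilon)$ of a homology orientation and a sign function, where $(\mu,\epsilon)$ is identified with $(-\mu,-\epsilon)$. For a marked cobordism we set
\[
F_W=\sum_{\fs\in\spinc(W)}\epsilon(\fs)\,HM(W,\mu,\fs).
\]
\end{definition}

For a link exterior $M$, let $\cB(M)$ be the space of spin$^c$ connections on $M$ modulo gauge. Each component has fundamental group $H^1(M;\Z)$. A local system $\Gamma$ of abelian groups on $\cB(M)$ pulls back to the configuration space of every Dehn filling of $M$. Restriction to $I\times M$ defines the corresponding morphism of local systems over every surgery cobordism. Kronheimer--Mrowka's local system of a real $1$-cycle in $M$ is of this form.

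\begin{theorem}\label{thm: triangle}
\leavevmode
\begin{enumerate}
\item The assignment $Y\mapsto HM(Y)$, $W\mapsto F_W$ is a functor on marked cobordisms. If the spin structure of $\partial W$ extends, then $F_W$ is the usual cobordism map.
\item Let $(Y_0,Y_1,Y_2)$ be a surgery triad with exterior $M$, that is, the surgeries of slopes $(0,1,\infty)$ on a framed knot. Let $W_i:Y_i\to Y_{i+1}$ be the surgery cobordisms. For any spin structures, any markings, and any local system $\Gamma$ on $\cB(M)$, the following triangle is exact.
\[
\xymatrix{HM(Y_0;\Gamma)\ar[rr]^{F_{W_0}}&&HM(Y_1;\Gamma)\ar[dl]^{F_{W_1}}\\&HM(Y_2;\Gamma)\ar[ul]^{F_{W_2}}&}
\]
\end{enumerate}
\end{theorem}

For one triad and constant $\Gamma$, this is a reformulation of the triangle in \cite{QY}. The gain from having one functor appears when the triangle is iterated.

\begin{theorem}\label{thm: ss}
Let $L\subset Y$ be any framed link, with $l$ components and exterior $M$. For every local system $\Gamma$ on $\cB(M)$, in particular for constant $\Z$ coefficients, there is a spectral sequence
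\[
E^1=\bigoplus_{v\in\{0,1\}^l}HM(Y_v;\Gamma)\Longrightarrow HM(Y;\Gamma),\qquad d^1=\sum_{v<w,\ |w-v|=1}\pm F_{W_{vw}}.
\]
With constant coefficients, it is functorial from $E^1$ on under marked cobordisms $V$ of framed links, and the morphism of $V$ converges to $F_V$.
\end{theorem}

\begin{remark}
For $Y=S^1\times S^2$ and $L=S^1\times\mathrm{pt}$, the tilde version of \cite[Theorem 1.5]{QY} converges to $\Z/2$. Theorem \ref{thm: ss} has the same groups on $E^1$ and converges to $\HMt(Y)=\Z^2$.
\end{remark}

We turn to links in $S^3=\R^3\cup\infty$. A \emph{based link} is an oriented link that agrees with the $x$-axis near $\infty$. Its orientation gives a spin structure on the branched double cover (Example \ref{exmp: cover}). A \emph{marked link cobordism} is a surface $S\subset I\times S^3$ between based links, which is a product near $I\times\infty$, together with a marking of $-\Sigma_2(S)$. We consider these up to isotopy. The surface need not be orientable, and $e(S)$ denotes its normal Euler number relative to the Seifert framings. If $S$ is an oriented cobordism, then a marking is just a homology orientation and $F_{-\Sigma_2(S)}$ is the usual cobordism map.

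A \emph{filtered complex} is a $\Z/2$-graded complex with a finite decreasing filtration. An \emph{equivalence} is a filtered chain map that induces an isomorphism on $E^2$. Let $\Filt$ be the category obtained by inverting the equivalences, where morphisms are allowed to shift the grading and the filtration. The pages $(E^r,d^r)$ for $r\ge2$ and the filtered homology are functors on $\Filt$.

\begin{theorem}\label{thm: functor}
For each version of $HM$ there is a functor $\cX$ from based links and marked link cobordisms to $\Filt$, with the following properties.
\begin{enumerate}
\item For every diagram $\cD$ of $K$, the object $\cX(K)$ is canonically isomorphic to the monopole cube complex of $\cD$. In particular, $E^2\cX(K)\cong\Khr(K)\otimes HM(S^3)$.
\item The morphism $\cX(S)$ has filtration degree $-e(S)/2$.
\item The homology of $\cX(K)$ is canonically $HM(-\Sigma_2(K))$, and $\cX(S)$ induces $F_{-\Sigma_2(S)}$ on it.
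\end{enumerate}
\end{theorem}

Migdail--Wehrli \cite{MW24} proved that unreduced odd Khovanov homology is functorial up to sign under oriented cobordisms in $I\times\R^3$. We regard their links and cobordisms as based ones by adding a split unknot through $\infty$.

\begin{theorem}\label{thm: second page}
In the tilde version, $E^2\cX(S)$ is homogeneous of bidegree
\[
\big(-e(S)/2,\ \chi(S)-3e(S)/2\big)
\]
for the homological and quantum gradings. For links in $\R^3$, the bigraded identifications of $E^2\cX$ with odd Khovanov homology can be chosen so that, for every oriented cobordism $S$, the map $E^2\cX(S)$ is the Migdail--Wehrli map up to an overall sign.
\end{theorem}

\begin{corollary}[Qiu--Ye's conjecture]\label{cor: conj}
From the second page on, the integral spectral sequence $\Khr(K)\Rightarrow\HMt(-\Sigma_2(K))$ of \cite[Theorem 1.6]{QY} is an invariant of the oriented link $K$. Its isomorphism class is unchanged by Conway mutation.
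\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm: functor} uses neither Reidemeister moves nor movie moves. We regard a diagram as a set of framed arcs attached to the link, and we use the triangle to drop arcs, an idea taken from \cite{KM14}. Any two such sets in general position lie in a third one, and passing to a larger set is an equivalence. Independence of the diagram then follows in the same way as independence of the cover in \v{C}ech cohomology.
\end{remark}

\begin{remark}
We take two analytic facts from earlier work. One is the signed boundary formula for families of metrics (Proposition \ref{prop: family}). The other is the invertibility of the second homotopy in the triangle \cite[Proposition 3.4]{QY}, recalled in the proof of Proposition \ref{prop: acyclic}. We do not claim Theorem \ref{thm: second page} for the other three versions of $HM$.
\end{remark}

\begin{org}
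In \S\ref{sec: sign} we study sign functions. In \S\ref{sec: triangle} we construct an integral lift of Bloom's complex over the lattice $\{0,1,\infty\}^l$ and prove Theorems \ref{thm: triangle} and \ref{thm: ss}. In \S\ref{sec: diagram} we define $\cX$ on links and prove Corollary \ref{cor: conj}. In \S\ref{sec: cobordism} we prove Theorem \ref{thm: functor}, and in \S\ref{sec: second page} we prove Theorem \ref{thm: second page}.
\end{org}

\section{Sign function}\label{sec: sign}

In this section we record the properties of Definition \ref{defn: sign} that we need.

\begin{lemma}\label{lem: sign}
\leavevmode
\begin{enumerate}
\item Every cobordism has exactly two sign functions. They are constant if the spin structure of the boundary extends.
\item If $\epsilon_i$ is a sign function on $W_i$, then $\fs\mapsto\epsilon_1(\fs|_{W_1})\epsilon_2(\fs|_{W_2})$ is a sign function on $W_2\circ W_1$.
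\item Let $E\subset W$ be a sphere of square $-1$, and let $\fs'$ be obtained from $\fs$ by conjugation on a neighborhood of $E$. Then $\epsilon(\fs')=-\epsilon(\fs)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\spinc(W)$ is a torsor over $H^2(W;\Z)$ and the exponent in Definition \ref{defn: sign} is additive in $h$. For (2), the class $w_2(W_2\circ W_1)$ is the sum of the extensions by zero of $w_2(W_1)$ and $w_2(W_2)$. For (3), we have $\fs'=\fs+\langle c_1(\fs),E\rangle\mathrm{PD}(E)$, and both $\langle c_1(\fs),E\rangle$ and $\langle w_2(W),E\rangle$ are odd.
\end{proof}

Thus markings compose associatively. Every cobordism has two markings, so markings on two of $W_1$, $W_2$, $W_2\circ W_1$ determine one on the third.

\begin{proof}[Proof of Theorem \ref{thm: triangle}(1)]
By the composition law of \cite{KM07}, the map $HM(W_2,\fs_2)\circ HM(W_1,\fs_1)$ is the sum of $HM(W_2\circ W_1,\fs)$ over all $\fs$ restricting to $\fs_1$ and $\fs_2$. Multiply by $\epsilon_1(\fs_1)\epsilon_2(\fs_2)$, sum, and apply Lemma \ref{lem: sign}.
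\end{proof}

If the two ends of $I\times Y$ carry different spin structures, then $F_{I\times Y}$ acts by a sign on each spin$^c$ summand. In particular it is an isomorphism.

\begin{example}[{cf.\ \cite{Tur}}]\label{exmp: cover}
Let $S$ be an oriented link in $S^3$ or an oriented surface in $I\times S^3$. On the double cover of the complement of $S$, half the linking number with $S$ defines a mod $2$ cohomology class. Twisting the pulled-back spin structure by this class gives one that extends over the branch locus. This construction commutes with restriction to the boundary. Hence an oriented link has a preferred spin structure on its branched double cover, and $w_2(-\Sigma_2(S))=0$ for an oriented cobordism $S$.
\end{example}

\section{Triangle and its iteration}\label{sec: triangle}

In this section we prove Theorems \ref{thm: triangle}(2) and \ref{thm: ss}. We write $(CM(Y),d)$ for the Floer complex, and $\iota(W)$ for the mod $2$ degree of the map of $W$.

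\subsection{Families of metrics}
Let $W$ be a marked cobordism. Let $G$ be a compact oriented manifold with corners that parametrizes possibly broken metrics and regular perturbations on $W$. Counting solutions with weights $\epsilon(\fs)$ gives a map $m_G$ of degree $\iota(W)+\dim G$ between the Floer complexes. As in \cite{KMOS,Blo}, its definition includes the terms that pass through boundary-obstructed solutions.

The following formula is proved over $\Z/2$ in \cite{KMOS,Blo}. Its signed form underlies \cite[\S3 and Proposition 5.1]{QY}; see \cite[Proposition 25.3.8]{KM07}, \cite[\S7]{Fre}, and the orientation conventions in \cite{KM11,Sca}.

\begin{proposition}\label{prop: family}
Suppose that each facet $G'$ of $G$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] The metrics in the interior of $G'$ are unbroken.
\item[(b)] They are broken along a connected $3$-manifold splitting $W$ as $W_2\circ W_1$, and $G'=\pm G_2\times G_1$ is a product of families on the two pieces.
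\item[(c)] They are broken along the boundary of a neighborhood of a $(-1)$-sphere, which carries the fixed data of positive scalar curvature from \cite[\S5.1]{KMOS}.
\end{enumerate}
Then
\[
d\,m_G-(-1)^{\dim G}m_G\,d=\sum_{G'}m_{G'},
\]
where a facet of kind \textup{(b)} contributes $\pm m_{G_2}m_{G_1}$ and a facet of kind \textup{(c)} contributes zero.
\end{proposition}

The weights enter this formula in two places. For kind (b) they must be multiplicative, which is Lemma \ref{lem: sign}(2). For kind (c), two conjugate spin$^c$ structures on the neighborhood of the sphere contribute equally, as in \cite[Proposition 3.2]{QY}. So they must have opposite weights, which is Lemma \ref{lem: sign}(3).

\subsection{The lattice complex}
A framed link $L\subset Y$ comes with germs of parametrizations $S^1\times D^2\to Y$ of its tubes. We take these up to rotations of the two factors and simultaneous conjugation. A \emph{cobordism of framed links} is a cobordism $V$ containing parametrized tubes $I\times S^1\times D^2$ that join the tubes at its two ends.

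For $v\in\{0,1,2\}^l$, let $Y_v$ be the surgery on $L$ in which the entries $0,1,2$ stand for the slopes $0,1,\infty$. Put $|v|=\sum v_i$ and $\two=(2,\dots,2)$, so that $Y_\two=Y$. For $v\le w$, the surgery cobordism $W_{vw}$ has a set $J_{vw}$ of $|w-v|$ two-handles. With cylindrical ends attached, it is the union of $\R\times M$ and $l$ pieces with boundary $\R\times T^2$, each containing at most two handles.

We describe the families of \cite{Blo} in the manner of \cite{KM11}. Fix metrics on the three solid tori. On each piece with one handle, fix a metric that is cylindrical near the boundary and outside a compact set. On the piece with two handles, fix a family of such metrics indexed by $[0,\infty)$. At $0$ it is broken around the $(-1)$-sphere, and for large values the parameter is the distance between the handles. We take all these metrics invariant under the above reparametrizations, which extend over the solid tori and the handles. Finally, choose a metric on $M$ that matches them near $\partial M$.

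Let $\widehat G_{vw}\subset\R^{J_{vw}}$ be defined by $\tau_j\le\tau_{j'}$ whenever $j'$ follows $j$ in the same piece. Placing each handle $j$ at time $\tau_j$ gives a family of metrics indexed by $\widehat G_{vw}/\R$. Compactify it by letting groups of handles move infinitely far apart. The result $G_{vw}$ has dimension $|w-v|-1$. Its facets are the products $G_{uw}\times G_{vu}$ for $v<u<w$, and the walls $\tau_j=\tau_{j'}$, which are of kind (c). Regular perturbations are chosen by induction over the faces, as in \cite{Blo}.

Choose any spin structures on the $Y_v$ for $v\ne\two$. For these $v$, also choose a marking of $W_{v\two}$ and an orientation of $\R^{J_{v\two}}$. Mark $W_{vw}$ and orient $\R^{J_{vw}}$ by requiring
\[
W_{v\two}=W_{w\two}\circ W_{vw},\qquad \R^{J_{v\two}}=\R^{J_{w\two}}\times\R^{J_{vw}}.
\]
By associativity, the same relations hold for all triples $v\le u\le w$. Orient $G_{vw}$ by $\widehat G_{vw}=-\R\times G_{vw}$.

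Consider a product facet, and let $T_1,T_2$ be the translations of the earlier and the later group of handles. The outward normal is $T_2$, and $T_2\wedge T_1=-(T_1+T_2)\wedge T_2$. So $G_{uw}\times G_{vu}$ occurs in $\partial G_{vw}$ with sign $(-1)^{\dim G_{uw}}$. Put $m_{vw}=m_{G_{vw}}$ and $m_{vv}=d$. Proposition \ref{prop: family} gives
\begin{equation}\label{eq: relation}
\sum_{v\le u\le w}(-1)^{|w-u|}m_{uw}m_{vu}=0.
\end{equation}
Therefore
\[
X(Y,L)=\bigoplus_{v\in\{0,1,2\}^l}CM(Y_v),\qquad \partial=\sum_{v\le w}(-1)^{|v|}m_{vw}
\]
is a complex, which we call the \emph{lattice complex}. We shift the mod $2$ grading of $CM(Y_v)$ by $\iota(W_{v\two})+|v|$, so that $\partial$ is odd. The construction also works with coefficients in a local system on $\cB(M)$, because the solutions that cancel on a wall agree over $\R\times M$.

For the tilde version, we use the to version and treat the base ball as one more piece. It has a single step, which is the insertion of $U$; see \cite[\S8]{Blo} and \cite[Proposition 5.1]{QY}. This adds a coordinate in $\{0,1\}$, which we absorb into $CM(Y_v)$.

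A map between lattice complexes is \emph{monotone} if its $(v,w)$-component vanishes unless $v\le w$. For a cobordism $V$ of framed links, surgery along the tubes gives cobordisms $V_v:Y_v\to Y'_v$. If $V$ is marked, we mark $V_v$ by $W'_{v\two}\circ V_v=V\circ W_{v\two}$.

\begin{proposition}\label{prop: natural}
A marked cobordism $V:(Y,L)\to(Y',L')$ induces a monotone chain map $f_V:X(Y,L)\to X(Y',L')$ whose $(v,v)$-component induces $F_{V_v}$. For any choices of metrics and perturbations on the three cobordisms, $f_{V'}f_V$ and $f_{V'\circ V}$ differ by a monotone homotopy.
\end{proposition}

\begin{proof}
Use the exterior of the tubes in $V$ in place of $\R\times M$, and treat it as one more step with its own time $\tau_V$. Orient this coordinate by $-\partial/\partial\tau_V$. The construction above applies to the lattice $\{0,1,2\}^l\times\{0,1\}$, where the markings and orientations from $(v,0)$ to $(\two,1)$ are those of $V\circ W_{v\two}$. The resulting differential is
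\[
\begin{pmatrix}\partial&0\\ f_V&-\partial'\end{pmatrix},
\]
so $f_V$ is a monotone chain map. The family from $(v,0)$ to $(v,1)$ is a point of sign $(-1)^{|v|}$, which gives the claim about diagonal components.

For the composition, use $\{0,1,2\}^l\times\{0,1,2\}$ with the two steps $V$ and $V'$. On the wall $\tau_V=\tau_{V'}$, put the data chosen for $V'\circ V$. This is a facet of kind (a). In the family from $(v,0)$ to $(w,2)$, our conventions orient it as $-(-1)^{|w|}$ times the family that defines $f_{V'\circ V}$. Add this term to the right side of \eqref{eq: relation}, and let $h$ be the part of the total operator that raises the last coordinate by two. We obtain $\partial''h+h\partial=f_{V'}f_V-f_{V'\circ V}$.
\end{proof}

The product cobordism compares any two choices of auxiliary data, including the radii of the tubes and the spin structures on the $Y_v$. Its map is a quasi-isomorphism at every vertex. When the two choices agree, the map is idempotent up to monotone homotopy. So it becomes the identity as soon as it becomes invertible and monotone homotopic maps become equal. This happens on the pages of a spectral sequence, on homology, and in $\Filt$. In $\Filt$, filtered homotopic maps are equal because the projection from the mapping cylinder is an equivalence. We therefore suppress the auxiliary data.

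\subsection{Exactness}

\begin{proposition}\label{prop: acyclic}
If $l=1$, then $X(Y,L)$ is acyclic with coefficients in any local system $\Gamma$ on $\cB(M)$.
\end{proposition}

\begin{proof}
The tilde complex is a mapping cone of an endomorphism of the to complex, so it suffices to treat the other three versions.

We first match our weights with those of \cite[Theorem 3.1]{QY}. That theorem allows any $1$-submanifold $\omega\subset M$. It twists $Y_i$ by a local system with fiber $\Z$ attached to $\eta_i=K_i\cup\omega$, where $K_i$ is the core knot. It twists $W_i$ along $\nu_i\cup(I\times\omega)$, where $\nu_i$ is the union of the core and the cocore of the handle.

Choose $\omega$ dual to the obstruction to extending the translation-invariant spin structure of $\partial M$ over $M$. Then this spin structure extends over $M\setminus\omega$, and not across $\omega$. The rest of $W_i$ is a copy of $D^2\times D^2$ in which $\nu_i$ is the union of the axes. The translation-invariant spin structure extends over the complement of the axes, and across neither of them.

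On $Y_i\setminus\eta_i$, this spin structure differs from the given one by the dual of a mod $2$ chain $S_i$ with $\partial S_i=\eta_i$. Hence the mod $2$ cycle
\[
A_i=S_i\cup\nu_i\cup(I\times\omega)\cup S_{i+1}
\]
is dual to $w_2(W_i)$. As in the proof of \cite[Proposition 4.4]{QY}, the chain $S_i$ trivializes the local system of $\eta_i$. In these trivializations the weight of a solution on $W_i$ is a sign depending only on $\fs$, and it changes by $(-1)^{\langle h,A_i\rangle}$ when $\fs$ is replaced by $\fs+h$. So it is a sign function. The weights on composite cobordisms are products in both settings. Thus, for constant $\Gamma$, our chain maps and homotopies are those of \cite[\S3]{QY} up to overall signs.

We recall what is proved there, following \cite[\S5]{KMOS} and \cite[\S7]{Fre}. By the triangle detection lemma \cite[Lemma 7.1]{KM11}, the complex $X(Y,L)$ is acyclic if, for each $i$, a certain endomorphism of $CM(Y_i)$ is a quasi-isomorphism. This endomorphism is the signed sum of the two composites of a surgery map with a homotopy. A pentagon of metrics on the triple composite cobordism makes it homotopic to a map $\mathsf L$. The map $\mathsf L$ counts solutions broken along $\partial P\cong S^1\times S^2$, where $P$ is a neighborhood of the two $(-1)$-spheres. Replacing $P$ by $S^1\times D^3$ gives $I\times Y_i$. Gluing then shows that $\mathsf L$ induces multiplication by a series $\sum_{j\ge0}a_jU^j$, where the integers $a_j$ count reducible solutions on $P$. Finally, $a_0=\pm1$ by \cite[Proposition 3.4]{QY}, so the series is invertible. The other coefficients play no role.

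Now let $\Gamma$ be arbitrary. Each identity in the last paragraph comes from counting the ends of one-dimensional moduli spaces, or from cancelling solutions that agree over $I\times M$. The neighborhoods of the spheres, the set $P$, and its replacement $S^1\times D^3$ are all disjoint from $I\times M$. The homomorphism that $\Gamma$ attaches to a solution depends only on the homotopy class of its restriction to $I\times M$. So these identities hold with coefficients in $\Gamma$, with the same integers $a_j$; compare \cite[Theorem 5.12]{KMOS} in characteristic two. Hence $\mathsf L$ is again a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: triangle}(2)]
Filter the acyclic complex of Proposition \ref{prop: acyclic} by $v\in\{0,1,2\}$. No differential $d^r$ with $r\ge2$ meets the middle column, so that column vanishes on $E^2$. This is exactness at $HM(Y_1;\Gamma)$. A cyclic permutation of a triad is a triad, which gives exactness at the other two vertices.
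\end{proof}

\subsection{Spectral sequence}
For $N\subset\{1,\dots,l\}$, consider the vertices with $v_i\in\{0,1\}$ for $i\in N$ and $v_i=2$ for $i\notin N$. They span a subquotient of $X(Y,L)$. Let $X[N]$ be this subquotient tensored with $\det\Z^N$, with its differential multiplied by $(-1)^{|N|}$ and its grading shifted by $|N|$. This is the \emph{cube complex} of the sublink indexed by $N$, and $X[\emptyset]=CM(Y)$.

\begin{lemma}\label{lem: collapse}
For $N\subset N'$ there are chain maps $c:X[N']\to X[N]$, monotone in the coordinates of $N$, with the following properties.
\begin{enumerate}
\item Over each $u\in\{0,1\}^N$, the map $c$ is a quasi-isomorphism. Up to sign, it is the corresponding map for the link $N'\setminus N$ in $Y_u$.
\item Up to homotopies that are monotone in the coordinates of $N$, the maps $c$ are compatible with inclusions $N\subset N'\subset N''$ and commute with the maps $f_V$.
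\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in N'$, let $\partial_i$ be the part of $\partial$ that goes from the vertices of $X[N']$ to those of $X[N'\setminus\{i\}]$. Let $c_i$ be $\partial_i$ tensored with contraction by the $i$-th coordinate. The equation $\partial^2=0$ shows that $c_i$ is a chain map. It also shows that $\partial_i\partial_j+\partial_j\partial_i$ is null-homotopic, so $c_ic_j\simeq c_jc_i$. The equation $f_V\partial=\partial'f_V$ gives $c_if_V\simeq f_Vc_i$. The homotopies are parts of $\partial$ and $f_V$, so they are monotone. Define $c$ as the composite of the $c_i$ for $i\in N'\setminus N$, in any order.

Over each value of the remaining coordinates, the cone of $c_i$ is the lattice complex of a knot. It is acyclic by Proposition \ref{prop: acyclic}. Filtering by those coordinates proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ss}]
Filter $X[\{1,\dots,l\}]$ by $|v|$. The first page is as stated, and $c$ identifies the homology with $HM(Y;\Gamma)$. Functoriality follows from Proposition \ref{prop: natural} and Lemma \ref{lem: collapse}(2).
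\end{proof}

\section{Diagram independence}\label{sec: diagram}

In this section we construct $\cX(K)$ and prove Corollary \ref{cor: conj}.

\subsection{Comparing two filtrations}
Let $X=\bigoplus_vX_v$ be a complex with finitely many summands. Let $a$ be an integer function of $v$ that no component of the differential decreases. We write $(X,a)$ for $X$ filtered by the subcomplexes $\bigoplus_{a(v)\ge n}X_v$, and $\gr_a^nX$ for the graded pieces.

\begin{lemma}\label{lem: algebra}
Let $a$ and $b$ be two such functions. Suppose that $E^2(\gr_a^nX,b)$ is supported in filtration degree $0$ for every $n$. Then the two identity maps
\[
(X,a+b)\longleftarrow(X,\min(a,a+b))\longrightarrow(X,a)
\]
are equivalences.
\end{lemma}

\begin{proof}
Put $b^-=\min(0,b)$, and suppose first that $a=0$. Write $C^*=E^1(X,b)$. The complex $E^1(X,b^-)$ agrees with $C^*$ in negative degrees, and in degree $0$ it is the homology of $X_{b\ge0}$. The spectral sequence of $(X_{b\ge0},b)$ has first page $C^{\ge0}$. Its second page is therefore $\ker(d^1|_{C^0})$, in degree $0$. So $E^1(X,b^-)$ maps isomorphically onto the subcomplex
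\begin{equation}\label{eq: truncation}
C^{<0}\oplus\ker(d^1|_{C^0})\subset C^*.
\end{equation}
This inclusion is a quasi-isomorphism, so the left map is an equivalence. The second pages of $(X,b^-)$ and $(X,0)$ both equal $H(X)$ in degree $0$, so the right map is an equivalence too.

In general, let $b'$ be $b$, $b^-$, or $0$. A component of the differential that raises $a$ also raises $a+b'$. So $E^1(X,a+b')$ is the direct sum of the groups $E^1(\gr_a^nX,b')$. It is filtered by $n$, with these complexes as graded pieces. By the first case, both maps on $E^1$ are quasi-isomorphisms on the graded pieces. Hence they are quasi-isomorphisms.
\end{proof}

\subsection{Crossing systems}
The \emph{standard crossing} consists of two perpendicular horizontal lines at different heights in $\R^3$, together with the vertical segment joining them.

\begin{definition}
A \emph{crossing} of a based link $K$ is the germ, along this segment, of an orientation-preserving embedding into $\R^3$ under which $K$ pulls back to the two lines. We take it up to the three rotations by $\pi$ that preserve the standard crossing. The image of the segment is its \emph{arc}. A \emph{crossing system} is a finite set $N$ of crossings with disjoint arcs.

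The system $N$ is \emph{planar} if some compactly supported isotopy makes the vertical projection of $K$ generic and turns the members of $N$ into translates of the standard crossing, one at each double point.
\end{definition}

Each $u\in\{0,1\}^N$ gives a smoothing $K_u$. The arcs lift to a framed link in $Y=-\Sigma_2(K)$, with $Y_u=-\Sigma_2(K_u)$; see \cite{OS,Blo}. So we have a cube complex $X[N]$. Let $n_\pm(N)$ be the numbers of positive and negative crossings, and put
\[
t_N(v)=\sum_{i\in N}v_i-n_-(N).
\]
This function is also defined on the cube of any larger system.

For $Y=\#^kS^1\times S^2$, we have $HM(Y)\cong\Lambda^*H_1(Y)\otimes HM(S^3)$, supported in the torsion spin$^c$ structure \cite[Proposition 36.1.3]{KM07}. We write the action of $H_1(Y)$ on the right. Up to sign, the double covers of a birth, a merge, a split and a death act on the first factor as in \cite{ORS}. That is, they act by inclusion, projection, left multiplication by the new generator, and contraction.

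Suppose $N$ is planar. The composite of all its saddles embeds in $I\times S^2$, so it is orientable. By Example \ref{exmp: cover}, we may then choose spin structures for which all sign functions in the cube are constant. Thus $(X[N],t_N)$ is the cube complex with untwisted maps. By \cite[Theorem 1.6]{QY}, which follows \cite[\S8]{Sca}, its first page is the reduced odd Khovanov complex of the diagram, tensored with $HM(S^3)$. Since $HM(S^3)$ is torsion-free, we get
\begin{equation}\label{eq: E2}
E^2(X[N],t_N)\cong\Khr(K)\otimes HM(S^3).
\end{equation}
By the invariance theorem of \cite{ORS}, this is supported in degree $0$ when $K$ is an unlink.

\begin{lemma}\label{lem: refine}
Every crossing system is contained in a planar one. The new arcs can be chosen to avoid the arcs of any finitely many other crossing systems.
\end{lemma}

\begin{proof}
By the disk theorem, an isotopy turns the given crossings into translates of the standard one over distinct points of the plane. By general position, we can push the rest of $K$ off the vertical lines through these points, and then make its projection generic. Put the new double points in standard form and add them to the system. A small isotopy of $(S^3,K)$ supported near the new arcs moves them off any finite collection of other arcs.
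\end{proof}

\begin{lemma}\label{lem: concentrated}
If $N\subset N'$ are both planar, then $a=t_N$ and $b=t_{N'}-t_N$ satisfy the hypothesis of Lemma \ref{lem: algebra} on $X[N']$.
\end{lemma}

\begin{proof}
Let $\cD'$ be the diagram of $N'$. The graded pieces for $t_N$ are sums of the cube complexes of the partial smoothings $\cD'_u$, for $u\in\{0,1\}^N$. Since $N$ is planar, $\cD'_u$ is a diagram of an unlink. Its linking numbers vanish, so $n_-(\cD'_u)$ does not depend on an orientation. By \eqref{eq: E2}, the second page of its cube is supported at height $n_-(\cD'_u)$. It remains to show that
\[
n_-(\cD'_u)=n_-(N')-n_-(N).
\]
This is clear when $u$ is the oriented smoothing. Since $N$ is planar, the band along any edge $u\to u'$ changes the number of components. So it is compatible with some orientations of $K_u$ and $K_{u'}$. With these orientations, the crossings of $\cD'_u$ and $\cD'_{u'}$ have the same signs. Hence $n_-(\cD'_u)$ is independent of $u$.
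\end{proof}

For planar $N\subset N'$, Lemmas \ref{lem: collapse}, \ref{lem: algebra} and \ref{lem: concentrated} show that both maps in
\begin{equation}\label{eq: zigzag}
(X[N'],t_{N'})\xleftarrow{\ \mathrm{id}\ }(X[N'],\min(t_N,t_{N'}))\xrightarrow{\ c\ }(X[N],t_N)
\end{equation}
are equivalences. Let $\Phi_{N'N}$ be the resulting isomorphism in $\Filt$, from left to right.

\begin{lemma}\label{lem: transitive}
For planar $N\subset N'\subset N''$, we have $\Phi_{N'N}\Phi_{N''N'}=\Phi_{N''N}$.
\end{lemma}

\begin{proof}
Write $t,t',t''$ for the three functions on $X=X[N'']$. Apply Lemma \ref{lem: algebra} to each $\gr_t^nX$, with the pair $(t'-t,\,t''-t')$. It shows that $b=\min(t',t'')-t$ has the same second page there as $t''-t$. By Lemma \ref{lem: concentrated}, that page is supported in degree $0$. So Lemma \ref{lem: algebra} applies to the pair $(t,b)$ on $X$, and the identity maps
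\[
(X,\min(t,t',t''))\to(X,\min(t',t''))\to(X,t'')
\]
are equivalences. After precomposition with them, the two sides of the claimed formula become $c\circ c$ and $c$. By Lemma \ref{lem: collapse}(2), these differ by a homotopy that does not decrease $t$. Such a homotopy is filtered as a map from $(X,\min(t,t',t''))$ to $(X[N],t)$.
\end{proof}

\begin{proposition}\label{prop: system}
The maps $\Phi$ extend to a transitive system of isomorphisms
\[
\Psi_{N_1N_2}:(X[N_1],t_{N_1})\to(X[N_2],t_{N_2})
\]
in $\Filt$, indexed by all pairs of planar systems of $K$. Under $c$, they induce the identity of $HM(-\Sigma_2(K))$.
\end{proposition}

\begin{proof}
Call two systems \emph{compatible} if their union is a crossing system. For compatible planar $N_1$ and $N_2$, choose a planar $N\supset N_1\cup N_2$ and set $\Psi_{N_1N_2}=\Phi_{NN_2}\Phi_{NN_1}^{-1}$. By Lemma \ref{lem: transitive}, enlarging $N$ does not change this map. Given two choices $N$ and $N'$, Lemma \ref{lem: refine} provides a third choice $N''$ compatible with both. Each of $N\cup N''$ and $N'\cup N''$ lies in a planar system, so all three choices give the same map. Transitivity holds for three pairwise compatible systems, because one $N$ serves for all of them.

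For arbitrary planar $N_1$ and $N_2$, choose a planar $N_*$ whose arcs avoid both. Set $\Psi_{N_1N_2}=\Psi_{N_*N_2}\Psi_{N_1N_*}$. Two choices of $N_*$ can be compared with a third one that avoids all four systems, so the map is well defined. Transitivity follows by using one $N_*$ for three given systems. The last statement follows from Lemma \ref{lem: collapse}(2).
\end{proof}

We define $\cX(K)$ to be the object of $\Filt$ given by this transitive system.

\begin{proof}[Proof of Corollary \ref{cor: conj}]
The cube complex depends only on the framed link in $-\Sigma_2(K)$ and a base ball in its exterior. By Proposition \ref{prop: natural}, moving the base ball or changing the spin structure does not change its isomorphism class. Together with Proposition \ref{prop: system}, this proves the first statement.

For mutation we follow Bloom \cite[\S9]{Blo}. Choose a diagram in which the mutation rotates a disk. As usual, orient the mutant by keeping the orientation outside the disk, and either keeping or reversing all strands inside it. Then $n_-$ is unchanged. The Conway sphere lifts to a torus, and the rotation lifts to a translation of this torus. A translation is isotopic to the identity. So the two branched covers, with their framed links, are diffeomorphic, and their filtered cube complexes are isomorphic.
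\end{proof}

\section{Link cobordism}\label{sec: cobordism}

In this section we prove Theorem \ref{thm: functor}. Let $S$ be a link cobordism with levels $K_s$, for $s\in I$. We call $S$ \emph{tame} if it is a product near its ends and its height function has finitely many critical points. By genericity, every cobordism is isotopic to a tame one, and two isotopic tame cobordisms are isotopic through tame ones.

\begin{definition}
A \emph{crossing system along $S$} is a smooth family $N=(N_s)$ of crossing systems of the levels, whose arcs avoid the critical points. It is \emph{planar} if, after a level-preserving isotopy, the $N_s$ are constant translates of the standard crossing and the vertical projection of $S$ to $I\times\R^2$ is an immersion with exactly these double points.
\end{definition}

Thus a planar system presents $S$ as a movie without Reidemeister moves. It makes $-\Sigma_2(S)$ a cobordism of framed links, so Proposition \ref{prop: natural} gives a map
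\[
f_{S,N}:(X[N_0],t_{N_0})\to(X[N_1],t_{N_1})
\]
of filtration degree $n_-(N_0)-n_-(N_1)$. The vertical vector field is nowhere tangent to $S$ and gives the blackboard framing at both ends. So $e(S)$ is the writhe of $N_0$ minus the writhe of $N_1$; this fixes our sign convention for $e$. Hence the degree of $f_{S,N}$ is $-e(S)/2$, independently of $N$.

Suppose $N\subset N'$ are both planar along $S$. Then $f_{S,N'}$ has this same degree for $t_N$, for $t_{N'}$, and for their minimum. By Lemma \ref{lem: collapse}(2), the cobordism maps commute with both arrows in \eqref{eq: zigzag} up to filtered homotopy. Therefore
\begin{equation}\label{eq: Phi natural}
\Phi\circ f_{S,N'}=f_{S,N}\circ\Phi\quad\text{in }\Filt.
\end{equation}

\begin{lemma}\label{lem: local}
Let $S$ be tame and let $s_0\in I$. On a small enough interval around $s_0$, any crossing system along $S$ is contained in a planar one. The new arcs can be chosen to avoid finitely many other systems along $S$. If $S$ and the given system depend smoothly on a parameter, then so does the planar system, for nearby values of the parameter.
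\end{lemma}

\begin{proof}
Near a critical point on the level $s_0$, the projection $S\to S^3$ is an embedding onto a small disk. Choose a small ball around each such point that meets the disk in an equatorial disk and has boundary transverse to $K_{s_0}$. For $s$ near $s_0$, the part of $K_s$ inside a ball lies in its disk. The part outside the balls is a tangle that moves by an isotopy, with its ends on the equators. A level-preserving isotopy that preserves the disks makes this tangle and the given crossings constant.

Now repeat the proof of Lemma \ref{lem: refine} for the constant tangle. In addition, make the disks horizontal and push the tangle out of the vertical columns over the balls. This gives the planar system. With a parameter, first make the disks and the tangle independent of it by isotopy extension.
\end{proof}

\begin{lemma}\label{lem: independent}
Any two planar systems $N^1,N^2$ along a tame marked cobordism $S$ define the same morphism $\cX(K_0)\to\cX(K_1)$.
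\end{lemma}

\begin{proof}
Near any $s_0$, Lemma \ref{lem: local} gives a planar system $N^*$ that avoids $N^1$ and $N^2$. On a smaller interval, it gives a planar system containing $N^*\cup N^1$ and another containing $N^*\cup N^2$. By \eqref{eq: Phi natural} and the definition of $\Psi$, the claim holds on every subinterval with regular endpoints.

By compactness, we can cut $I$ at regular values into such intervals. Orient the intermediate links arbitrarily, and mark the pieces so that their composite has the given marking. The claim now follows from the composition law in Proposition \ref{prop: natural}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: functor}]
Let $S$ be tame and marked. By Lemma \ref{lem: local}, we can cut it at regular values into pieces that admit planar systems. Choose orientations of the intermediate links and markings of the pieces as in the last proof. Define $\cX(S)$ as the composite of the morphisms of the pieces.

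By Lemma \ref{lem: independent}, the choice of planar systems does not matter. By Proposition \ref{prop: natural}, cuts can be inserted at will. Any cut can also be removed after inserting a nearby cut on each side, because Lemma \ref{lem: local} gives a planar system across it. So $\cX(S)$ depends neither on the cuts nor on the orientations chosen there. It follows that $\cX$ respects composition and identities.

Let $S_\lambda$ be an isotopy through tame cobordisms. We show that $\cX(S_\lambda)$ is constant near any $\lambda_0$. By Lemma \ref{lem: local}, there are cuts $0=s_0<\dots<s_n=1$ that are regular for all $\lambda$ near $\lambda_0$, such that each piece $S^i_\lambda$ over $[s_{i-1},s_i]$ has a planar system depending smoothly on $\lambda$. Let $T_i$ be the trace of the isotopy of the level $s_i$ from $\lambda_0$ to $\lambda$, with the marking of a product.

The systems along $S^i_\lambda$ restrict to planar systems along $T_{i-1}$ and $T_i$. With these systems, the cobordisms $S^i_\lambda\circ T_{i-1}$ and $T_i\circ S^i_{\lambda_0}$ are isotopic, since they correspond to the two ways around a rectangle in the $(s,\lambda)$-plane. Their double covers are therefore diffeomorphic as marked cobordisms of framed links. Hence
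\[
\cX(S^i_\lambda)\,\cX(T_{i-1})=\cX(T_i)\,\cX(S^i_{\lambda_0}).
\]
By Lemma \ref{lem: independent}, the two pieces adjacent to $T_i$ give the same morphism $\cX(T_i)$. Since $T_0$ and $T_n$ are products, these equations combine to give $\cX(S_\lambda)=\cX(S_{\lambda_0})$.

Property (1) is Proposition \ref{prop: system} together with \eqref{eq: E2}. Property (2) holds for each piece, and $e$ is additive. Property (3) holds for each piece by Lemma \ref{lem: collapse}(2), and it passes to composites by Theorem \ref{thm: triangle}(1).
\end{proof}

\section{Second page}\label{sec: second page}

In this section we work with the tilde version and prove Theorem \ref{thm: second page}. The summand $\Lambda^jH_1(Y_v)$ of the first page has quantum grading
\[
q=b_1(Y_v)-2j+|v|+n_+-2n_-.
\]
Planar isotopies, births, deaths and saddles admit planar systems. At each vertex they act by the usual maps up to sign, so they have the required bidegree. The issue is the Reidemeister moves, because $c$ is a sum over many spin$^c$ structures.

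\subsection{Diagrams of unlinks}
Let $\cZ$ be a diagram of an unlink, and let $Y=-\Sigma_2(\cZ)$. The spectral sequence collapses, so we have an isomorphism
\[
c:\Khr(\cZ)\to\HMt(Y)=\Lambda^*H_1(Y).
\]
Give $\Lambda^jH_1(Y)$ the quantum grading $b_1(Y)-2j$, and call $\cZ$ \emph{good} if $c$ preserves $q$. For a connected sum of copies of $S^1\times S^2$, the tilde group is the kernel of $U$ on the to group, so moving the base ball acts trivially on it. Hence goodness does not depend on the base ball, and we may regard $\cZ$ as an unbased diagram in $S^2$. Let $x_\cZ$ generate the part of $\Khr(\cZ)$ in the top quantum grading $b_1(Y)$.

Let $\gamma$ be a loop in the exterior $M$ of the framed link. Consider the local system on $\cB(M)$ with fiber $\Z[\xi]/(\xi^2)$ on which $g\in H^1(M;\Z)$ acts by $1+\langle g,\gamma\rangle\xi$. The lattice differential with these coefficients has the form $\partial+\xi\beta_\gamma$, so $\beta_\gamma$ anticommutes with $\partial$. At the vertex $v$, the map $\beta_\gamma$ counts trajectories weighted by their holonomy around $\gamma$. It therefore induces $(-1)^{|v|}$ times the action of $\gamma$.

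Thus $\gamma$ acts on $\Khr(\cZ)$ and lowers $q$ by two. A combinatorial version of this action is studied in \cite{MW26}. The map $c$ is a composite of $n_++n_-$ parts of $\partial$, and $\Khr(\cZ)$ lies at height $n_-$. Hence
\begin{equation}\label{eq: linear}
c(y\cdot\gamma)=(-1)^{n_+(\cZ)}c(y)\cdot\gamma.
\end{equation}

\begin{lemma}\label{lem: leading}
The element $c(x_\cZ)$ is $\pm1$ plus terms of positive even exterior degree. The diagram $\cZ$ is good if and only if these terms vanish.
\end{lemma}

\begin{proof}
Loops in $M$ generate $H_1(Y)$. So by \eqref{eq: linear}, the map $c$ identifies the quotient of $\Khr(\cZ)$ by the images of all $\gamma$ with $\Lambda^0=\Z$. These images miss the top quantum grading, so $\Z x_\cZ$ is a direct summand of the quotient. Hence $x_\cZ$ generates the quotient, and the constant term is $\pm1$. The other terms have even degree because $c$ preserves the mod $2$ grading.

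It follows that the elements $x_\cZ\cdot\gamma_1\cdots\gamma_j$ span $\Khr(\cZ)$. The last statement now follows from \eqref{eq: linear}.
\end{proof}

We call the following diagrams \emph{models}: a circle with one kink, two overlapping round circles at different heights, and a Venn diagram of three round circles at different heights.

\begin{lemma}\label{lem: good}
If $\cZ$ is a model and $\cC$ is a diagram without crossings, then $\cC\sqcup\cZ$ is good.
\end{lemma}

\begin{proof}
Suppose first that $\cC$ is empty. For the first two models, $H_1(Y)$ has rank at most one, so Lemma \ref{lem: leading} applies directly. For the third, we have $c(x_\cZ)=\pm1+n\Omega$, where $\Omega$ generates $\Lambda^2H_1(Y)\cong\Z$.

The Venn diagram is symmetric under a rotation by $\pi$ about a horizontal axis. This rotation exchanges the top and bottom circles, preserves the middle one, and preserves the crossing system. Choose the lift $\rho$ to $Y$ that fixes a point lying over the axis and off the branch locus. Then $\rho^2$ is a deck transformation with such a fixed point, so it is the identity.

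The group $H_1(Y;\Z/2)$ has a basis given by the lifts of arcs from the middle circle to the other two, and $\rho$ exchanges these classes. So $\rho_*$ is an involution of $H_1(Y)\cong\Z^2$ different from $\pm1$. Hence $\rho_*\Omega=-\Omega$.

By Proposition \ref{prop: natural}, the mapping cylinder of $\rho$ acts on the spectral sequence. It preserves $q$ on the first page, so it sends $x_\cZ$ to $\pm x_\cZ$. It commutes with $c$, and on $\Lambda^*H_1(Y)$ it acts by $\pm\Lambda^*\rho_*$. This forces $n=0$.

Finally, $\cC\sqcup\cZ$ is obtained from $\cZ$ by births. They commute with $c$, send $1$ to $\pm1$, and send the top quantum grading to the top quantum grading. So Lemma \ref{lem: leading} shows that $\cC\sqcup\cZ$ is good.
\end{proof}

\subsection{Reidemeister moves}
Each model $\cZ$ is obtained from a diagram $\cZ_0$ of concentric circles by an isotopy that fixes an arc of every circle. For the last two models, view $\cZ$ as the closure of a braid word representing the trivial braid. Performing this isotopy in a face of a diagram $\cD$ gives a \emph{split isotopy}
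\[
T:\cD\sqcup\cZ_0\to\cD\sqcup\cZ.
\]

Let $N$ be the set of crossings of $\cD$, and let $N'$ be that of $\cD\sqcup\cZ$. Then $N$ is planar along $T$, so $\cX(T)=\Phi_{N'N}^{-1}f_{T,N}$. Each $\Khr(\cD_u\sqcup\cZ)$ is supported in one homological degree. So $\Khr(\cD\sqcup\cZ)$ is the homology of the cube with these groups as vertices, for $u\in\{0,1\}^N$.

By \eqref{eq: truncation}, the middle term of \eqref{eq: zigzag} gives exactly this identification. Thus $E^2\cX(T)$ is induced by a map of cubes with components
\begin{equation}\label{eq: vertex map}
\phi_u=\pm c^{-1}T_*:\Khr(\cD_u\sqcup\cZ_0)\to\Khr(\cD_u\sqcup\cZ),
\end{equation}
where $T_*$ is the map of a diffeomorphism. By Lemma \ref{lem: good}, each $\phi_u$ preserves $q$.

\begin{proof}[Proof of Theorem \ref{thm: second page}]
We decompose the Reidemeister moves as Baldwin--Hedden--Lobb \cite{BHL} do.
\begin{itemize}
\item The first move is a birth, a split isotopy to the first model, and a saddle.
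\item The second move is two births, a split isotopy to the second model, and two saddles.
\item The third move replaces a three-letter braid word $b$ by $b'$. Perform three births and a split isotopy to the closure of $b^{-1}b'$, which is the third model. Three saddles then produce $bb^{-1}b'$, and three inverse second moves remove $bb^{-1}$.
\end{itemize}
In each case the births cancel the saddles, and the composite is isotopic to the trace of the move. For the last two moves, one can see this by keeping each strand and its circle in their own horizontal plane, and using the uniqueness of spanning disks in a $3$-ball. Split isotopies preserve the bigrading by \eqref{eq: vertex map}. By Theorem \ref{thm: functor}, so do all Reidemeister moves. This proves the first statement.

Now consider links with a split based unknot $O$. For a point $p$ of a diagram, let $\gamma_p$ be the lift of an arc from $p$ to $O$ that runs above the diagram. Orient it by a fixed choice of sheet over the region above the diagram. In each smoothing, the class of $\gamma_p$ depends only on the circle through $p$. These classes identify $E^1$ with the unreduced odd Khovanov complex, and $\gamma_p$ acts by right multiplication by that circle. By \cite[Theorem 2]{MW24}, it does not matter which of the two types of sign assignment occurs.

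We compose this identification with multiplication by $(-1)^{n_+(\cD)\lfloor q/2\rfloor}$. This changes the map of an oriented birth, death or saddle only by an overall sign. By \eqref{eq: linear}, it makes each $\phi_u$ commute with $\gamma_p$ whenever $p$ is fixed by the split isotopy.

Let $\psi(S)$ denote the Migdail--Wehrli map. We use the following features of its construction in \cite{MW24}.
\begin{itemize}
\item It is bigraded and functorial up to sign.
\item Planar isotopies, births, deaths and saddles act at each vertex by the usual maps with signs. For a saddle, the signs come from a sign assignment on the cube with one more crossing.
\item A Reidemeister map preserves the smoothings of the crossings outside its disk. Its entries are combinations of cobordisms that are products outside the disk.
\end{itemize}
By the decomposition above, it suffices to compare $\psi$ with $E^2\cX$ on planar isotopies, births, deaths, saddles and split isotopies.

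For the first three, the vertex maps have nonzero composites with all edge maps. So the chain map condition determines their signs up to one overall sign. For a saddle, our cobordisms $V_v$ are the edges in the new direction of the cube with one more crossing. Their markings are compatible with composition in that cube. So our signs also come from a sign assignment of the given type on the larger cube. Two such assignments differ by signs at the vertices \cite{ORS}, and hence the two saddle maps agree up to sign.

Finally, let $T$ be a split isotopy. The map $\psi(T)$ is induced by a map of cubes with components $\psi_u$, having the same source and target as \eqref{eq: vertex map}. Right multiplication by the circle through $p$ commutes with every cobordism that is a product near $p$. So $\psi_u$, like $\phi_u$, commutes with $\gamma_p$ for all fixed points $p$.

These operators generate the source of \eqref{eq: vertex map} from the element $1$. Both maps send $1$ into the top quantum grading, which is generated by $\phi_u(1)$. Hence $\psi_u=n_u\phi_u$ for integers $n_u$. The edge maps of the cube are nonzero maps of free abelian groups, so $n_u=n$ is independent of $u$. Both $\psi(T)$ and $E^2\cX(T)$ are isomorphisms. Their source has positive rank, because the Jones polynomial is nonzero. Therefore $n=\pm1$.
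\end{proof}

\end{document}
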